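# A sharp criterion for the well-posedness of the Initial Value Problem of metric–affine $f(R)$-gravity with Yang–Mills–Higgs fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the initial value problem of metric–affine $f(R)$-gravity, à la Palatini and with torsion, coupled to a Yang–Mills field and to $N$ scalar fields, which may be charged and non-minimally coupled. The problem is governed by one explicit algebraic function $\chi$ of the Cauchy data. Where $\chi<1$, it is well-posed in Sobolev spaces, with no restriction on the size or the causal character of the field gradients. Where $\chi>1$, there are arbitrarily close data which satisfy all the constraints and have no development, even if any fixed loss of derivatives is allowed. For $N\ge2$ the same holds at $\chi=1$, so the criterion is necessary and sufficient. It follows that, with two or more scalar fields, only Lagrangians linear in $R$ are well-posed for all data. With one real field, some nonlinear Lagrangians are too.

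## I. Introduction

A classical field theory can make predictions only if its Cauchy data fix the evolution. If the field equations can be solved for the highest time derivatives, the initial value problem is called *well-formulated*. It is *well-posed* if solutions actually exist for data of finite regularity, are unique, depend continuously on the data and propagate at finite speed. General Relativity has both properties for the usual matter sources [1].

For metric–affine $f(R)$-gravity the question is more delicate, because the Einstein-like equations contain second derivatives of the trace of the stress-energy tensor. It was argued that this spoils the Cauchy problem for generic matter [2,3]. Capozziello and Vignolo [4] used Gaussian normal coordinates to argue for well-formulation with a perfect fluid, a Yang–Mills field or a Klein–Gordon field, and left well-posedness open (see also [5]). They later gave sufficient conditions for a fluid [6] and for one neutral scalar field [7]. In [7] the acoustic cone is required to be Lorentzian and causal, and this is verified for a timelike gradient under a sign condition.

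It is also known that the Einstein frame turns scalar matter into k-essence [8,9]. For one k-essence field, hyperbolicity gives local existence [10], provided the initial surface is spacelike for the acoustic metric [11]. For several fields, only one mode of cosmological perturbations has a modified speed [12]. Loss of hyperbolicity has been observed numerically [13], and linearized ill-posedness has been discussed for a fluid with imaginary sound speed [14]. To our knowledge, no condition has been proved necessary for the nonlinear metric–affine problem, and no sharp sufficient condition is available for several or charged fields.

In this paper we obtain both, for an arbitrary Yang–Mills–Higgs system and an arbitrary function $f(R,\psi)$. The relevant object is the tensor

$$
g^{ij}-\frac{2f''}{f'^2-2ff''}\,D^i\psi\cdot D^j\psi ,
$$

where the scalar potential is included in $f$. We prove that the problem is well-posed when this tensor is Lorentzian and the initial surface is spacelike for it. For $N\geq2$, existence fails in every other case. For one neutral field the positive part is essentially contained in [7,10]. The new results are the sharp positive theorem for general gauge–Higgs matter, the nonlinear converse, and the resulting classification of the functions $f$.

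Two ideas are borrowed. The positive part uses an energy condition of the kind found in Christodoulou's regular hyperbolicity [15], together with the addition of a null Lagrangian, a device familiar from elasticity. The converse follows Métivier's principle [16] that a solution of a non-hyperbolic system constrains its own data up to about twice its regularity. We prove the version we need directly, and combine it with the gravitational constraints and gauge freedom.

The paper is organized as follows. Sec. II derives the Einstein-frame equations. Sec. III introduces the data and the function $\chi$. Secs. IV and V treat the two sides of the threshold. Sec. VI classifies the Lagrangians and gives examples, and Sec. VII contains the conclusions. Two propositions used in Secs. V and VI are proved in Appendix A.

## II. The field equations and the Einstein frame

The signature is $(-+++)$. Latin indices run from $0$ to $3$, Greek indices from $1$ to $3$, and $x^0=t$. A compact Lie group, possibly trivial, acts orthogonally on $\mathbb R^N$. A dot denotes the scalar product of $\mathbb R^N$, or an invariant scalar product on the Lie algebra. The matter fields are a gauge potential $A$, with curvature $F$, and a field $\psi\in\mathbb R^N$, with $D_i\psi=\partial_i\psi+A_i\psi$. The action is

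$$
\int\sqrt{|g|}\,\Big[\tfrac12 f(R,\psi)-\tfrac12 D^i\psi\cdot D_i\psi-\tfrac14F^{ij}\cdot F_{ij}\Big]d^4x,
\qquad R=g^{ij}R_{ij}(\Gamma).
\tag{1}
$$

Here $f$ is smooth and gauge invariant, and a prime denotes $\partial/\partial R$. Minimal coupling with potential $U$ corresponds to $f=f_0(R)-2U(\psi)$. The field equations are

$$
f'R_{(ij)}-\tfrac12fg_{ij}=\Sigma_{ij},\qquad D^iF_{ij}=J_j,\qquad D^iD_i\psi+\tfrac12f_\psi=0,
\tag{2}
$$

together with the equation for $\Gamma$. The current is defined by $c\cdot J_j=D_j\psi\cdot(c\psi)$ for $c$ in the Lie algebra, and

$$
\Sigma_{ij}=D_i\psi\cdot D_j\psi-\tfrac12g_{ij}\,D^k\psi\cdot D_k\psi+F_{ik}\cdot F_j{}^k-\tfrac14g_{ij}\,F^{kl}\cdot F_{kl}.
$$

Put $\bar g=|f'|g$, and let $\bar\Gamma$ be its Levi-Civita connection. The connection equation gives $\Gamma=\bar\Gamma$ in the Palatini approach, and $\Gamma_{ij}{}^h=\bar\Gamma_{ij}{}^h-\frac{\partial_if'}{2f'}\delta^h_j$ in the approach with torsion [4,17]. In both cases $R_{ij}(\Gamma)=\bar R_{ij}$, so the two theories can be treated together.

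We call a pair $(R,\psi)$ *regular* if

$$
f'\ne0,\qquad \Delta:=f'^2-2ff''\ne0 .
$$

Set $\epsilon=\operatorname{sign}f'$, $y=1/|f'|$ and $X=-\frac12\bar g^{ij}D_i\psi\cdot D_j\psi$. The trace of the first equation in (2) is $Rf'-2f=2X/y$, that is

$$
X=\epsilon\Big(\frac R2-\frac f{f'}\Big).
\tag{3}
$$

The $R$-derivative of the right-hand side is $-\epsilon\Delta/(2f'^2)$. Near a regular pair, (3) therefore defines $R$, and hence $y$, as smooth functions of $(X,\psi)$. Define

$$
P(X,\psi)=yX+\tfrac12y^2f-\tfrac12\epsilon yR .
\tag{4}
$$

From now on indices are raised with $\bar g$, and $\bar D$ is the derivative built from $\bar\Gamma$ and $A$. The following is the map of [8], with gauge fields included.

**Proposition II.1.** *Near a regular pair, the field equations are equivalent, through $g=y\bar g$, to*

$$
\epsilon\,\bar G_{ij}=T_{ij}:=y\,D_i\psi\cdot D_j\psi+P\bar g_{ij}+F_{ik}\cdot F_j{}^k-\tfrac14\bar g_{ij}F^{kl}\cdot F_{kl},
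\tag{5a}
$$

$$
\bar D^iF_{ij}=yJ_j,
\tag{5b}
$$

$$
\bar D^i(yD_i\psi)+P_\psi=0 .
\tag{5c}
$$

*Moreover*

$$
P_X=y,\qquad \kappa:=\frac{P_{XX}}{P_X}=\frac{2|f'|f''}{\Delta}.
\tag{6}
$$

*Proof.* Regard $y$ and $R$ as independent variables in (4). Stationarity in $R$ gives $y=\epsilon/f'$, and stationarity in $y$ then gives (3). Hence $P_X=y$ and $P_\psi=\frac12y^2f_\psi$. Also $\kappa=\partial_X\ln y=-(f''/f')\,\partial_XR$, which is (6).

The first equation in (2) can be written $f'\bar G_{ij}=\Sigma_{ij}+\frac12(f-Rf')g_{ij}$. Multiplying by $y$ gives (5a). The other two equations become (5b) and (5c), because $\sqrt{|g|}=y^2\sqrt{|\bar g|}$.

Conversely, given a solution of (5), define $R$ by (3), put $g=y\bar g$, and define $\Gamma$ as above. The trace of (5a) and Eq. (3) give $g^{ij}\bar R_{ij}=R$, so all the steps can be reversed. ∎

Eqs. (5b) and (5c) derive from the invariant Lagrangian $P-\frac14F^{ij}\cdot F_{ij}$. The Noether identities show that (5c) implies $\bar D^j(yJ_j)=0$, and that (5b) and (5c) together imply $\bar\nabla^jT_{ij}=0$.

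## III. The Cauchy data and the hyperbolicity criterion

Let $S$ be a spacelike surface with $\bar g$-unit normal $n$. The *data* on $S$ are:

- the induced metric $\gamma$ and the second fundamental form $K=\frac12\mathcal L_n\gamma$ of $\bar g$;
- the fields $A_\alpha$ and $E_\alpha=F(n,\partial_\alpha)$;
- the fields $\psi$ and $\pi=D_n\psi$;
- the function $R$, which serves only to select a branch of (3).

Data are always required to satisfy (3), with $2X=|\pi|^2-|D\psi|_\gamma^2$, and the constraints

$$
\begin{aligned}
\epsilon\big(\mathrm{Scal}(\gamma)+(\operatorname{tr}K)^2-|K|^2\big)&=2y|\pi|^2-2P+|E|^2+\tfrac12F^{\alpha\beta}\cdot F_{\alpha\beta},\\
\epsilon\big(\nabla^\beta K_{\alpha\beta}-\partial_\alpha\operatorname{tr}K\big)&=y\,\pi\cdot D_\alpha\psi+E^\beta\cdot F_{\alpha\beta},\\
c\cdot D^\alpha E_\alpha&=-y\,\pi\cdot(c\psi).
\end{aligned}
\tag{7}
$$

They are *regular* if $(R,\psi)$ is regular at each point. A *development near* $p\in S$ is a solution $(g,\Gamma,A,\psi)$ on a neighbourhood of $(0,p)$ in $[0,\infty)\times S$ which induces the data.

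Put $V^i=\bar g^{ij}D_j\psi\in\mathbb R^N$. Up to terms without second derivatives, $\partial_iX=-V^j\cdot\partial_i\partial_j\psi$. The principal symbol of (5c), divided by $y$, is therefore

$$
qI-\kappa\,vv^{T},\qquad q=\bar g^{ij}\xi_i\xi_j,\quad v=V^i\xi_i .
\tag{8}
$$

Its determinant is $q^{N-1}Z^{ij}\xi_i\xi_j$, where

$$
Z^{ij}=\bar g^{ij}-\kappa\,V^i\cdot V^j
$$

is $y$ times the tensor displayed in the Introduction.

If $Rf''\ne f'$ and $Z(n,n)\neq0$, our data are equivalent to the usual Jordan-frame data. Indeed, after rescaling, the two second fundamental forms differ by a multiple of $n(f')\gamma$. Either set of data determines $n(f')$, through the scalar field equation and the normal derivative of the trace equation in its own frame.

Let $\lambda_{\max}$ be the largest eigenvalue of the symmetric $N\times N$ matrix

$$
M^{IJ}=\gamma^{\alpha\beta}D_\alpha\psi^ID_\beta\psi^J-\pi^I\pi^J ,
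$$

and define the continuous function

$$
\boxed{\;\chi=\begin{cases}\kappa\,\lambda_{\max}&\text{if }\kappa\ge0,\\[2pt] |\kappa|\,|\pi|^2&\text{if }\kappa\le0.\end{cases}\;}
\tag{9}
$$

The symbol (8) is represented by either of the two arrays of matrices

$$
h^{ij}=\bar g^{ij}I-\kappa V^i(V^j)^T,\qquad h^{ij}=\bar g^{ij}I-\kappa V^j(V^i)^T .
\tag{10}
$$

Both satisfy $(h^{ij})^T=h^{ji}$. They define the same differential operator but different energies, and this freedom allows us to reach the exact threshold.

**Proposition III.1.** *Work at a point of $S$, in a $\bar g$-orthonormal frame with $e_0=n$.*

*(a) $\chi<1$ if and only if $Z$ has signature $(-+++)$ and $Z^{00}<0$. In this case there are a $\bar g$-timelike vector $t^i$ with $t^0=1$, and a choice in (10), such that $h^{00}<0$ and*

$$
W_i\cdot h^{ij}W_j>0
$$

*for every nonzero $\mathbb R^N$-valued covector $W$ with $t^iW_i=0$.*

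*(b) If $\chi>1$, then $Z^{00}\ne0$, and there is a real $\eta\in\mathbb R^3$ such that $Z(\xi,\xi)$, with $\xi=(\tau,\eta)$, has two non-real roots $\tau$.*

*Proof.* Suppose $\kappa\le0$. Then $Z^{\alpha\beta}$ is positive definite and $Z^{00}=\chi-1$, which proves the equivalence in (a). If $\chi<1$, take $t^i=n^i$ and the first array. Then $h^{00}=-I+|\kappa|\pi\pi^T<0$, and the quadratic form is $|W|^2+|\kappa|(V^\alpha\cdot W_\alpha)^2$. If $\chi>1$, take $\eta\neq0$ with $Z^{0\alpha}\eta_\alpha=0$. The roots are then purely imaginary.

Suppose $\kappa>0$. Now $Z^{00}=-1-\kappa|\pi|^2<0$. Let

$$
Q^{\alpha\beta}=Z^{\alpha\beta}-Z^{0\alpha}Z^{0\beta}/Z^{00},
$$

and let $V$ be the $N\times4$ matrix with columns $V^i$. The two Schur complements of

$$
\begin{pmatrix}\bar g^{-1}&\sqrt\kappa\,V^T\\ \sqrt\kappa\,V&I\end{pmatrix}
$$

are $Z$ and $I-\kappa M$. By Sylvester's law of inertia, $Q$ and $I-\kappa M$ have the same number of negative eigenvalues and the same nullity. This proves the equivalence in (a). If $\chi>1$, choose $\eta$ with $Q(\eta,\eta)<0$. The reduced discriminant of $Z(\xi,\xi)$ is $-Z^{00}Q(\eta,\eta)<0$, which proves (b).

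It remains to treat $\kappa>0$, $\chi<1$. Take $t^i=Z^{i0}/Z^{00}$ and the second array, for which $h^{00}=-I-\kappa\pi\pi^T<0$. On the covectors annihilating $t^i$, the form $Z$ is positive definite. So is $\bar g^{-1}\ge Z$, and hence $t^i$ is timelike.

Choose a $\bar g$-orthonormal basis of these covectors. Let $W_a$ be the components of $W$, and let $V^a$ be the contractions of $V^i$ with the basis, $a=1,2,3$. Let $\mathcal V$ be the $N\times3$ matrix with columns $V^a$. Positivity of $Z$ means $\kappa\mathcal V^T\mathcal V<I$, and therefore $\kappa\mathcal V\mathcal V^T<I$. With $C_{ab}=W_a\cdot V^b$,

$$
W_i\cdot h^{ij}W_j=\sum_a|W_a|^2-\kappa\sum_{a,b}C_{ab}C_{ba}
\ \ge\ \sum_a|W_a|^2-\kappa\sum_{a,b}C_{ab}^2
=\sum_aW_a\cdot(I-\kappa\mathcal V\mathcal V^T)W_a>0 .
$$

∎

## IV. The Cauchy problem below the threshold

We use the standard theorem on quasilinear symmetric hyperbolic systems with smooth coefficients on $\mathbb R^3$ [18,19]. Suppose that the data lie in $H^m$, $m>5/2$, and take values in a compact set on which the matrix of $\partial_t$ is positive definite. Then there is a unique local solution in $C^0H^m\cap C^1H^{m-1}$. It depends continuously on the data in this space, and is smooth if the data are. Uniqueness also holds in lens-shaped regions on whose future boundary the flux matrix is positive.

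**Theorem IV.1.** *Let $s\ge4$ be an integer. Consider regular data near $p$, with $\gamma,A,\psi\in H^s$ and $K,E,\pi,R\in H^{s-1}$, and assume $\chi(p)<1$. Then there is a development near $p$ with*

$$
(\bar g,A,\psi)\in C^0H^s\cap C^1H^{s-1},\qquad g\in C^0H^{s-1}.
$$

*In the gauge (11) below it is unique near $p$. For nearby data it exists on a common neighbourhood and depends continuously on the data in these norms. Smooth data have a smooth development, unique near $p$ up to diffeomorphisms and gauge transformations.*

*Proof.* We impose the conditions

$$
Y_j:=\bar g_{jk}\bar g^{ab}\bar\Gamma_{ab}{}^k=0,\qquad \Lambda:=\bar g^{ij}\partial_iA_j=0 .
\tag{11}
$$

On $S$ choose unit lapse and a constant shift $\beta$, such that $\partial_t=n+\beta$ equals at $p$ the vector $t^i$ of Proposition III.1. Also take $A_0=0$ on $S$. The data then determine $u=(\bar g_{ij},A_i,\psi)$ on $S$, and

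$$
\partial_t\bar g_{\alpha\beta}=2K_{\alpha\beta}+(\mathcal L_\beta\gamma)_{\alpha\beta},\qquad
\partial_tA_\alpha=E_\alpha+\beta^\mu F_{\mu\alpha},\qquad
\partial_t\psi=\pi+\beta^\mu D_\mu\psi .
$$

The remaining derivatives $\partial_t\bar g_{0i}$ and $\partial_tA_0$ are fixed by requiring (11) on $S$.

In (5a), written for the Ricci tensor, replace $\bar R_{ij}$ by $\bar R_{ij}-\bar\nabla_{(i}Y_{j)}$. Add $\partial_j\Lambda$ to the left-hand side of (5b), and leave (5c) unchanged. Since $y$ and $P$ contain only first derivatives of $\psi$ and no derivatives of $\bar g$ or $A$, the reduced system is

$$
a^{ij}(u,\partial u)\,\partial_i\partial_ju=b(u,\partial u),\qquad
a^{ij}=\operatorname{diag}\big(\bar g^{ij}I,\ \bar g^{ij}I,\ h^{ij}\big).
\tag{12}
$$

For $h^{ij}$ we take the array selected at $p$ by Proposition III.1. The covectors $dx^\alpha$ annihilate $\partial_t$. Hence $-a^{00}$ and the block matrix $(a^{\alpha\beta})$ are positive definite at the initial value of $(u,\partial u)$ at $p$, and so on a ball around that value.

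Introduce independent unknowns $u_i$ in place of $\partial_iu$, and consider

$$
\begin{aligned}
\partial_tu&=u_0,\\
-a^{00}\partial_tu_0&=(a^{0\alpha}+a^{\alpha0})\partial_\alpha u_0+a^{\alpha\beta}\partial_\alpha u_\beta-b,\\
a^{\alpha\beta}\partial_tu_\beta&=a^{\alpha\beta}\partial_\beta u_0 .
\end{aligned}
\tag{13}
$$

This system is symmetric hyperbolic, because $(a^{ij})^T=a^{ji}$. Subtract from the unknowns their values at $p$. Multiply the resulting data, and the undifferentiated terms, by a cut-off function equal to one near $p$. The quoted theorem then applies with $m=s-1$, and near $p$ the solution does not depend on the cut-off. The first and last equations in (13) give $\partial_t(u_\beta-\partial_\beta u)=0$ there. We thus obtain a solution of (12), with the stated regularity, uniqueness and continuity.

We now verify (11). The divergence of the reduced Yang–Mills equation, together with $\bar D^j(yJ_j)=0$, gives

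$$
\bar D^j\partial_j\Lambda=0 .
$$

On $S$ we have $\Lambda=0$, and the Gauss constraint gives $n^j\partial_j\Lambda=0$. Hence $\Lambda=0$ and (5b) holds. It follows that $\bar\nabla^jT_{ij}=0$, and the Bianchi identity gives

$$
\bar\nabla^k\bar\nabla_kY_j+\bar R_j{}^kY_k=0 .
$$

On $S$ we have $Y=0$, and the first two constraints in (7) give $\partial_tY=0$, as in General Relativity [1]. Hence $Y=0$. By Proposition II.1 we have a development, and $g=y\bar g\in C^0H^{s-1}$.

Finally, any smooth development can be put in the gauge (11) near $p$. The coordinates are found by solving $\bar\nabla^k\bar\nabla_kx^i=0$ with the chosen lapse and shift. The gauge transformation $e^\omega$ is found by solving the semilinear wave equation $\Lambda=0$ for $\omega$, with $\omega=0$ and $\partial_t\omega=-A_0$ on $S$. The result solves (12) with the same Cauchy data, and so coincides with our solution. ∎

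If smooth data have $\chi<1$ on the whole of $S$, local uniqueness allows the local developments to be patched into a development of $S$, in the usual way [1].

The causal structure can also be read off. The characteristic determinant of (13) is a product of powers of $\xi_0$, $q$ and $Z(\xi,\xi)$. The flux matrix is positive at $dt$, so it remains positive on the convex cone of covectors which are timelike, with the orientation of $dt$, for both $\bar g$ and $Z$. The domain of dependence is thus controlled by the wider of the light cone and the acoustic cone. For $\kappa\geq0$ this is the light cone. For $\kappa<0$ and $D\psi\ne0$ the acoustic cone is wider.

## V. The Cauchy problem above the threshold

**Theorem V.1.** *Consider smooth regular data near $p$. Assume that $\chi(p)>1$, or that $\chi(p)=1$ and either $N\ge2$ or $\kappa(p)<0$. For every integer $k\ge9$ there is a ball $B$ centred at $p$ with the following property. Arbitrarily close to the given data in $C^{2k-9}(B)$, there are regular data, satisfying all the constraints, which have no development of class $C^k$ near $p$.*

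No gauge condition is imposed on the development, and its domain may be arbitrarily small.

*Proof.* Take coordinates with $p=0$ and $\gamma_{\alpha\beta}(0)=\delta_{\alpha\beta}$. Put $\sigma=2k-\frac{17}2$, and let $B$ be the ball given by Proposition A.1.

*Step 1. Crossing the threshold.* If $\chi(p)>1$, let $(\psi_1,\pi_1)=(\psi,\pi)$. If $\chi(p)=1$, we define $(\psi_1,\pi_1)$ by adding a small linear function to $\psi$ and a small constant to $\pi$, as follows.

- If $\kappa<0$, we increase $|\pi|^2$ and $|D\psi|^2_\gamma$ at $p$ by the same amount.
- If $\kappa>0$ and $N\ge2$, let $e_1$ be a unit eigenvector of $M$ for $\lambda_{\max}$, and let $e_2\perp e_1$ be a unit vector. We increase $|e_1\cdot D\psi|_\gamma^2$ and $(e_2\cdot\pi)^2$ at $p$ by the same amount, leaving the other components unchanged.

In both cases $X$ and $\psi$, and hence $\kappa$, are unchanged at $p$, while $\chi(p)$ increases. In the second case this is because $M(e_1,e_1)$ increases. So the new fields have $\chi(p)>1$.

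*Step 2. The symbol in Gaussian normal coordinates.* Suppose that $\bar g_{00}=-1$, $\bar g_{0\alpha}=0$ and $A_0=0$. Take the spatial components of (5a), written for the Ricci tensor, the spatial components of (5b), and (5c). These form a system

$$
a^{ij}(u,\partial u)\partial_i\partial_ju=b(u,\partial u),\qquad u=(\bar g_{\alpha\beta},A_\alpha,\psi),
\tag{14}
$$

with block-diagonal principal part. At $p$, for $\xi=(\tau,\eta)$ and $q=|\eta|^2-\tau^2$, the three blocks are, up to constant factors,

$$
\delta\gamma\mapsto q\,\delta\gamma+(\operatorname{tr}\delta\gamma)\,\eta\otimes\eta-\eta\otimes(\delta\gamma\,\eta)-(\delta\gamma\,\eta)\otimes\eta,
\qquad
\delta A\mapsto q\,\delta A-\eta\,(\eta^\alpha\delta A_\alpha),
$$

and the matrix (8).

Take $\eta$ along the first axis. The first block multiplies the components $22$, $23$, $33$ by $q$, and the components $12$, $13$ by $-\tau^2$. Its $11$ component is $-\tau^2\delta\gamma_{11}+|\eta|^2(\delta\gamma_{22}+\delta\gamma_{33})$. The second block has eigenvalues $q$ and $-\tau^2$. Both blocks are therefore invertible when $\tau$ is not real.

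By Proposition III.1(b), the determinant of the full symbol has a simple root $\tau$ with $\operatorname{Im}\tau>0$, for some real $\eta\ne0$. At this root $\kappa\,v^Tv=q\ne0$, so $v\ne0$, and $(0,0,v)$ is a left null vector of the symbol. The matrix $h^{00}=-I-\kappa\pi_1\pi_1^T$ is invertible, because $Z^{00}\ne0$. We can therefore choose a real $e\in\mathbb R^N$ with

$$
v^Th^{00}e\ne0 .
\tag{15}
$$

*Step 3. The data.* For small $\delta>0$, apply Proposition A.1 to

$$
\psi'=\psi_1,\qquad \pi'=\pi_1+\delta\,|x|^\sigma e .
$$

We obtain data $(\gamma',K',A,E',\psi',\pi')$ satisfying (7), with $\gamma'\in C^{\sigma+2}$ and $K',E'\in C^{\sigma+1}$. We define $R'$ by (3). These data are regular, and they are as close as we wish to the given ones in $C^{2k-9}(B)$. Since $\gamma'(p)=\gamma(p)$ and $\pi'(p)=\pi_1(p)$, the symbol at $p$ is that of Step 2.

*Step 4. Non-existence.* Suppose that these data have a $C^k$ development. Then $R$ and $\bar g$ are $C^{k-1}$, and Eqs. (5) hold near $p$. The normal geodesics and their tangent vectors are $C^{k-2}$ functions of $(t,x)$. So is the parallel transport of $A$ along them. Passing to Gaussian normal coordinates and to the gauge $A_0=0$, we obtain a solution $u\in C^{k-3}$ of (14). Its Cauchy data are

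$$
u|_{t=0}=(\gamma',A,\psi')\in C^{\sigma+2},\qquad
\partial_tu|_{t=0}=(2K',E',\pi')\in|x|^\sigma(0,0,\delta e)+C^{\sigma+1}.
$$

Since $\sigma<2(k-3)-2$, Proposition A.2 gives $v^Th^{00}e=0$. This contradicts (15). ∎

We can now state the criterion. Given smooth regular data, call the problem *solvable around them at $p$* if there is a loss $\ell$ with the following property: for all large $k$ and every small ball $B$ centred at $p$, all data sufficiently close to them in $C^{k+\ell}(B)$ have a $C^k$ development near $p$. This asks only for existence, so it is weaker than well-posedness with a fixed loss of derivatives.

**Corollary V.2.** *Let $N\ge2$. The problem is solvable around smooth regular data at $p$ if and only if $\chi(p)<1$, and in that case it is well-posed in the sense of Theorem IV.1. The same holds for $N=1$, except possibly when $\kappa(p)>0$ and $\chi(p)=1$.*

*Proof.* The condition $\chi(p)<1$ is open. When it holds, Theorem IV.1 with $s=k+4$ and the Sobolev embedding give solvability with $\ell=4$. Otherwise Theorem V.1 applies, and $2k-9\ge k+\ell$ for large $k$. ∎

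## VI. The admissible functions $f$

**Theorem VI.1.**

*(a) Let $N\ge2$. If $f''\neq0$ at a regular pair, there are smooth data which take that value at $p$ and have $\chi(p)>1$. Consequently, if the regular pairs are dense in the domain of $f$, the problem is well-posed for all regular data if and only if $f''\equiv0$.*

*(b) Let $N=1$. All regular data have $\chi<1$ if and only if, at every regular pair,*

$$
\frac{f''}{\Delta}\ge0,\qquad \frac{f'^2+2Rf'f''-6ff''}{\Delta}>0 .
\tag{16}
$$

*If either quotient is negative at a regular pair, there are smooth data with $\chi(p)>1$.*

*Proof.* A regular pair fixes $X$ by (3) and $\kappa$ by (6). By Proposition A.1, any values of $\pi$ and $D_\alpha\psi$ at $p$ with $|\pi|^2-|D\psi|_\gamma^2=2X$ are attained by smooth data. Take $\gamma(p)=\delta$ and

$$
D\psi=\mu\,e_1\,dx^1,\qquad \pi=\sqrt{\mu^2+2X}\;e_2 ,
$$

with unit vectors $e_1,e_2$ and $\mu$ large. If $\kappa<0$, then $\chi=|\kappa|(\mu^2+2X)>1$, for any $N$. If $\kappa>0$ and $N\ge2$, choose $e_1\perp e_2$; then $\chi=\kappa\mu^2>1$. If $f''\equiv0$, then $\chi\equiv0$. This proves (a).

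For $N=1$ and $\kappa\ge0$ we have $M=-2X$. By (3) and (6),

$$
\chi=-2\kappa X=\frac{2f''(2f-Rf')}{\Delta}.
$$

So $1-\chi$ is the second quotient in (16), and (b) follows. ∎

For minimal coupling, part (a) singles out General Relativity with a cosmological constant. One complex scalar field is enough for this conclusion.

One real field is not enough. Take $U\ge0$ and

$$
f=f_0-2U(\psi),\qquad f_0=R+b\big(\sqrt{1+R^2}-1\big),\qquad 0<b\le\tfrac16 .
$$

Then $f'\ge\frac56$, $f''>0$, $|f_0|\le\frac76|R|$, $f'\le\frac76$ and $|R|f''\le\frac25b\le\frac1{15}$. The potential contributes non-negative terms both to $\Delta$ and to the second numerator in (16). Both are therefore at least

$$
\frac{25}{36}-8\cdot\frac76\cdot\frac1{15}>0 .
$$

Thus all Klein–Gordon data of this nonlinear model are regular, and the problem is well-posed and causal for all of them.

As a second example, consider $f=\Omega(\psi)R+\alpha R^2-2U(\psi)$, which includes Palatini Higgs inflation with a quadratic term [9]. Here $\Delta=\Omega^2+8\alpha U$. Suppose $\Delta>0$, and let $n_g$ be the $g$-unit normal. In Jordan-frame variables the condition $\chi<1$ reads

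$$
\begin{aligned}
4\alpha\,\lambda_{\max}\big(g^{ij}D_i\psi^ID_j\psi^J\big)&<\Omega^2+8\alpha U&&(\alpha>0),\\
4|\alpha|\,|D_{n_g}\psi|^2&<\Omega^2+8\alpha U&&(\alpha<0).
\end{aligned}
$$

In particular, $R+\alpha R^2$ with a single Klein–Gordon field has ill-posed data for either sign of $\alpha$.

The threshold can be crossed by the evolution. Take $f=R+\alpha R^2$ with $\alpha>0$, three neutral fields and no gauge field. Then $P=X+2\alpha X^2$ and $y=1+4\alpha X$. For

$$
\bar g=-dt^2+a(t)^2\,d\mathbf x^2,\qquad \psi^I=x^I,
$$

Eq. (5c) holds identically, $y=1-6\alpha/a^2$, and (5a) becomes

$$
\dot a^2=\frac12-\frac{3\alpha}{2a^2},\qquad \ddot a=\frac{3\alpha}{2a^3}.
$$

These equations are solved by $a^2=3\alpha+t^2/2$. The solution is analytic and regular for $t<-\sqrt{6\alpha}$, and

$$
\chi=\frac{8\alpha}{t^2-6\alpha}.
$$

Thus $\chi$ is arbitrarily small in the far past, and reaches $1$ at $t=-\sqrt{14\alpha}$. From that time on Theorem V.1 applies, although all the fields are still smooth.

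## VII. Discussion and Conclusions

We have determined when the initial value problem of metric–affine $f(R)$-gravity with Yang–Mills–Higgs matter is well-posed. The higher derivatives of the matter fields in the Jordan frame, on which the objections of [2,3] were based, do not prevent well-posedness. They only make $g$ one derivative less regular than $\bar g$.

On the other hand, well-formulation in the sense of [4] does not imply well-posedness. When $\chi>1$, the initial surface is non-characteristic and the Gaussian evolution equations can be solved for the second time derivatives. Nevertheless, existence fails for nearby data, in every gauge. With two or more scalar fields, every Lagrangian which is nonlinear in $R$ at a regular pair has such data. The inequality $\chi<1$ therefore marks the limit of validity of these models.

The results are local and concern regular data. The data without a development have high but finite regularity, and we make no claim about existence for individual $C^\infty$ data above the threshold. The borderline case $N=1$, $\kappa>0$, $\chi=1$ is left undecided. Spinor fields, and fluids coupled together with the scalars, have not been considered.

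## Appendix A: The constraint equations and a necessary condition for existence

For non-integer $\sigma>0$, $C^\sigma$ denotes the usual Hölder space.

**Proposition A.1.** *Let $\gamma,K,A,E,\psi,\pi$ be smooth fields near $p=0$, not necessarily satisfying (7), such that $(X,\psi)(p)$ corresponds to a regular pair. Let $\sigma>0$ be non-integer. There is a ball $B$ centred at $p$ with the following property. For all $(\psi',\pi')$ close to $(\psi,\pi)$ in $C^{\sigma+1}(B)\times C^\sigma(B)$, there is $z=(w,W,\Theta)\in C^{\sigma+2}(B)$, with $z(p)=0$ and $\partial z(p)=0$, such that*

$$
\big(e^{2w}\gamma,\ \ K+\mathcal L_W\gamma-\tfrac12(\operatorname{div}W)\gamma,\ \ A,\ \ E+d\Theta,\ \ \psi',\ \ \pi'\big)
$$

*satisfies (7). The correction $z$ depends continuously on $(\psi',\pi')$, and is smooth if they are. If the original fields satisfy (7), then $z=0$ for $(\psi',\pi')=(\psi,\pi)$.*

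*Proof.* We have

$$
\mathrm{Scal}(e^{2w}\gamma)=e^{-2w}\big(\mathrm{Scal}(\gamma)-4\nabla^2w-2|\nabla w|^2\big).
$$

For $\delta K=\mathcal L_W\gamma-\frac12(\operatorname{div}W)\gamma$ we have

$$
\nabla^\beta\delta K_{\alpha\beta}-\partial_\alpha\operatorname{tr}\delta K=\nabla^2W_\alpha+\mathrm{Ric}(\gamma)_{\alpha\beta}W^\beta .
$$

The Gauss constraint has principal part $e^{-2w}\nabla^2\Theta$. So (7) takes the form

$$
\gamma^{\alpha\beta}\partial_\alpha\partial_\beta z=\mathcal B(x,z,\partial z).
$$

The function $\mathcal B$ is smooth in its arguments and in $\psi',\partial\psi',\pi'$. It contains no derivative of $\pi'$.

Take $\gamma(0)=\delta$ and put $z(x)=r^2\hat z(x/r)$. Let $\mathcal G:C^\sigma\to C^{\sigma+2}$ be the following bounded right inverse of the flat Laplacian on the unit ball: extend the function, take its Newtonian potential, and subtract the first-order Taylor polynomial at $0$. It suffices to solve

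$$
\hat z=\mathcal G\Big[\big(\delta^{\alpha\beta}-\gamma^{\alpha\beta}(rx)\big)\partial_\alpha\partial_\beta\hat z+\mathcal B(rx,r^2\hat z,r\partial\hat z)\Big].
$$

Let first $(\psi',\pi')=(\psi,\pi)$. On bounded sets of $C^{\sigma+2}$, the right-hand side equals $\mathcal G[\mathcal B(0,0,0)]+O(r)$ and has Lipschitz constant $O(r)$. For small $r$ it is therefore a contraction of the ball of radius $1+\|\mathcal G[\mathcal B(0,0,0)]\|$ into a smaller ball. With $r$ fixed, this persists for nearby $(\psi',\pi')$, and the fixed point depends continuously on them.

Smoothness follows from interior elliptic regularity. If the original fields satisfy (7), then $\mathcal B(x,0,0)=0$ and the fixed point is zero. ∎

The next proposition is a pointwise variant of a theorem of Métivier [16].

**Proposition A.2.** *Let $u$ be a $C^k$ solution, $k\ge2$, of a square system*

$$
\mathcal N(u):=a^{ij}(u,\partial u)\partial_i\partial_ju-b(u,\partial u)=0
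$$

*with smooth coefficients, near the origin of $\{t\ge0\}\subset\mathbb R^{1+3}$. Let $\mathsf p(\tau,\eta)=a^{ij}\xi_i\xi_j$ be the symbol at the origin. Assume that, for some real $\eta_0\ne0$, $\det\mathsf p(\cdot,\eta_0)$ has a simple root $\tau_0$ with $\operatorname{Im}\tau_0>0$, and let $l_0$ be a corresponding left null vector. Suppose that*

$$
u|_{t=0}\in C^{\sigma+2},\qquad \partial_tu|_{t=0}-|x|^\sigma c\in C^{\sigma+1},
$$

*where $c$ is a constant vector and $0<\sigma<2k-2$ is not an integer. Then $l_0^Ta^{00}c=0$ at the origin.*

*Proof.* Write $\mathbf x=(t,x)$. Let $u_*$ be the Taylor polynomial of $u$ of degree $k$ at the origin, and put $w=u-u_*$. Then $\partial^jw=O(|\mathbf x|^{k-j})$ for $j\le2$. Since $\mathcal N$ is affine in the second derivatives,

$$
Lw=-\mathcal N(u_*)+O(|\mathbf x|^{2k-3}),
\tag{A1}
$$

where $L$ is the linearization of $\mathcal N$ at $u_*$. Both $\mathcal N(u_*)$ and the coefficients of $L$ are smooth. We shall test (A1) against an approximate solution of the transposed equation.

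*Test functions.* On a small ball $\mathcal U$ around $\eta_0$, whose closure does not contain $0$, the root continues to a smooth simple root $\tau(\eta)$ with $\operatorname{Im}\tau\ge\mathrm{const}>0$. It has a smooth left null vector $l(\eta)$, with $l(\eta_0)=l_0$. Let $\mathcal E$ be the space of functions

$$
\Phi(t,x)=\int e^{i(\tau(\eta)t+\eta\cdot x)}\,\varphi(t,\eta)\,d\eta ,
$$

where $\varphi$ is a polynomial in $t$ with vector coefficients in $C_c^\infty(\mathcal U)$. These functions decrease rapidly on $t\ge0$, with all their derivatives. The space $\mathcal E$ is stable under differentiation and under multiplication by polynomials.

All moments of $\Phi$ in $x$ vanish, because $0\notin\overline{\mathcal U}$. Subtracting Taylor polynomials, we find, for compactly supported $h$ and $\lambda\to\infty$,

$$
\begin{aligned}
\int h(x)\,\Phi(0,\lambda x)\,dx&=O(\lambda^{-3-\nu})&&\text{if }h\in C^\nu,\\
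\int_{t>0}h(\mathbf x)\,\Phi(\lambda\mathbf x)\,d\mathbf x&=O(\lambda^{-\infty})&&\text{if }h\in C^\infty.
\end{aligned}
\tag{A2}
$$

Let $L_0=(a^{ij})^T\partial_i\partial_j$, with coefficients frozen at the origin. This operator maps $\mathcal E$ onto itself. Indeed, it acts on $\varphi$ as $-\mathsf p^T(\tau(\eta)-i\partial_t,\eta)$. Using the adjugate matrix, it is enough to find a right inverse of the scalar operator $(\det\mathsf p)(\tau(\eta)-i\partial_t,\eta)$. Since the root is simple, this is $\partial_t$ times a polynomial in $\partial_t$ with non-vanishing constant term. It has a right inverse on polynomials in $t$, smooth in $\eta$.

*The approximate solution.* Let $L^T$ be the formal transpose of $L$. In the variables $\lambda\mathbf x$, Taylor expansion of the coefficients gives

$$
\lambda^{-2}L^T\sim L_0+\lambda^{-1}L_1+\lambda^{-2}L_2+\cdots,
$$

where each $L_j$ has polynomial coefficients. For $\vartheta\in C_c^\infty(\mathcal U)$, let $\Phi_0$ be defined by $\varphi=\vartheta\,l$, so that $L_0\Phi_0=0$. Choose $\Phi_j\in\mathcal E$ recursively, with

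$$
L_0\Phi_j=-\sum_{i=1}^jL_i\Phi_{j-i}.
$$

Let $\zeta$ be a cut-off function of small support, equal to one near the origin, and put

$$
\Phi^\lambda(\mathbf x)=\zeta(\mathbf x)\sum_{j=0}^{2k}\lambda^{-j}\Phi_j(\lambda\mathbf x).
$$

By rapid decrease, $\|L^T\Phi^\lambda\|_{L^1}=O(\lambda^{-2k-3})$. By (A1) and (A2), $\int_{t>0}\Phi^\lambda\cdot Lw=O(\lambda^{-2k-1})$, all products being bilinear. Green's formula now gives

$$
\int_{t=0}\Big[\Phi^\lambda\cdot a^{00}(u_*,\partial u_*)\,\partial_tw+(\mathcal D\Phi^\lambda)\cdot w\Big]dx=O(\lambda^{-2k-1}),
\tag{A3}
$$

where $\mathcal D$ is a first-order operator with smooth coefficients.

*The boundary terms.* By (A2), the second term in (A3) is $O(\lambda^{-4-\sigma})$. So is the contribution of the $C^{\sigma+1}$ part of $\partial_tw$. The singular part contributes $\lambda^{-3-\sigma}\big(\mathcal I+O(\lambda^{-1})\big)$, where

$$
\mathcal I=\int|x|^\sigma\,\Phi_0(0,x)\cdot a^{00}c\;dx
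=c_\sigma\int|\eta|^{-3-\sigma}\,\vartheta(\eta)\,l(\eta)^Ta^{00}c\;d\eta .
$$

Here $a^{00}$ is evaluated at the origin, and $c_\sigma|\eta|^{-3-\sigma}$ is the Fourier transform of $|x|^\sigma$ away from $\eta=0$. The constant $c_\sigma$ is nonzero because $\sigma$ is not an even integer.

Since $3+\sigma<2k+1$, Eq. (A3) forces $\mathcal I=0$. As $\vartheta$ is arbitrary, $l_0^Ta^{00}c=0$. ∎

## References

[1] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press (2009).

[2] N. Lanahan-Tremblay and V. Faraoni, Class. Quantum Grav. **24**, 5667 (2007).

[3] T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. **82**, 451 (2010).

[4] S. Capozziello and S. Vignolo, Int. J. Geom. Methods Mod. Phys. **6**, 985 (2009), arXiv:0901.3136.

[5] G. J. Olmo and H. Sanchis-Alepuz, Phys. Rev. D **83**, 104036 (2011).

[6] S. Capozziello and S. Vignolo, Class. Quantum Grav. **26**, 175013 (2009).

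[7] S. Capozziello and S. Vignolo, *The Cauchy problem for metric-affine f(R)-gravity in presence of a Klein-Gordon scalar field*, arXiv:1003.4280.

[8] V. I. Afonso, G. J. Olmo, E. Orazi and D. Rubiera-Garcia, *Correspondence between modified gravity and General Relativity with scalar fields*, arXiv:1810.04239.

[9] V.-M. Enckell, K. Enqvist, S. Räsänen and L.-P. Wahlman, *Inflation with R² term in the Palatini formalism*, arXiv:1810.05536.

[10] A. D. Rendall, *Dynamics of k-essence*, arXiv:gr-qc/0511158.

[11] E. Babichev, V. Mukhanov and A. Vikman, *k-Essence, superluminal propagation, causality and emergent geometry*, arXiv:0708.0561.

[12] D. Langlois and S. Renaux-Petel, JCAP **04**, 017 (2008).

[13] L. Bernard, L. Lehner and R. Luna, *Challenges to global solutions in Horndeski's theory*, arXiv:1904.12866.

[14] H. Friedrich and A. D. Rendall, *The Cauchy problem for the Einstein equations*, arXiv:gr-qc/0002074, Sec. 5.5.

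[15] D. Christodoulou, *The Action Principle and Partial Differential Equations*, Princeton University Press (2000); see also W. W.-Y. Wong, arXiv:1011.3029.

[16] G. Métivier, *Remarks on the well-posedness of the nonlinear Cauchy problem*, arXiv:math/0611441, Sec. 4.

[17] S. Capozziello, R. Cianci, C. Stornaiolo and S. Vignolo, Class. Quantum Grav. **24**, 6417 (2007).

[18] T. Kato, Arch. Rational Mech. Anal. **58**, 181 (1975).

[19] M. E. Taylor, *Partial Differential Equations III*, Springer (1996), Ch. 16.
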